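\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\cp}{{\cal P}}
\newcommand{\cc}{{\cal C}}
\newcommand{\cd}{{\cal D}}
\newcommand{\iid}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\begin{document}

\title{Phase-space classicality limits information-theoretical
non-classicality to one nat per mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixtures of coherent states (P-classical states) and classical-classical
(CC) states form almost disjoint sets. We determine how strongly a member
of one set can violate the criterion that defines the other, with no
assumption of Gaussianity. For a P-classical state with $N$ photons per
mode on $n$ measured modes, the supremum of the quantum discord is exactly
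$nN\ln(1+1/N)<n$. This is the endpoint of an exact trade-off between
discord, energy and phase-space non-classicality. On $M$ modes in total,
the largest relative entropy from a P-classical state to the CC states is
$M+O(\ln M)$. The proof provides an orthonormal basis in which every
coherent state has Shannon entropy at most logarithmically above its Wehrl
entropy. For an arbitrary state, the distance from the CC states exceeds
the distance from the P-classical states by at most a constant per mode,
and the latter equals the Wehrl entropy minus the von Neumann entropy to
within $\ln4$ per mode. No bound holds in the opposite direction. Up to a
constant per mode, the phase-space criterion is therefore the stricter one.
\end{abstract}
\maketitle

A bosonic state may be called classical because it is a mixture of coherent
states \cite{GS}, or because local measurements can read its correlations
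without disturbing them \cite{discord,PHH}. Ferraro and Paris \cite{FP}
showed that a generic state obeying either criterion violates the other.
Phase-space correlations without entanglement or discord have since been
analysed and observed \cite{beyond}. Genericity, however, says nothing about
the size of a violation. Quantitative comparisons are available for the
discord of Gaussian states \cite{Gauss}, and for entanglement, which is
bounded in terms of optical non-classicality \cite{HCD}. Neither covers the
discord of a general mixture of coherent states, which is separable and
usually not Gaussian.

Here we find the size of the largest violation in both directions. A
P-classical state carries less than one nat of discord per measured mode,
whatever its energy, and we obtain the exact supremum at each energy and at
each level of phase-space non-classicality (Theorem 1). The same constant
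governs, for many modes, the distance from the CC states themselves
(Theorem 2). A comparison with a larger constant holds for all states
(Theorem 3). In contrast, CC states generically exceed any prescribed
distance from the P-classical states (Theorem 4).

\textit{Measuring non-classicality in the phase-space}---Let $A$ consist of
$n$ modes $a_1,\dots,a_n$, let $B$ consist of $m$ modes, and put $M=n+m$.
The state $\varrho$ under study always has finite mean photon number, so
its entropies are finite. We write $N_A$ and $N_B$ for the mean photon
numbers per mode, $D(z)$ for the displacement operators, and
$dz=d^{2n}z/\pi^n$ on $\mathbb C^n$. Logarithms are natural.

\textit{Criterion P.} A state belongs to $\cp$ if, for some probability
measure $P$, it equals
\begin{equation}\label{P}
\sigma=\int dP(\alpha,\beta)\,\proj\alpha\otimes\proj\beta .
\end{equation}

We use two measures of its violation. The first is the relative entropy of
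non-classicality, $R_\cp(\varrho)=\inf_{\sigma\in\cp}S(\varrho\|\sigma)$
(see Ref.~\cite{FLTP}). The second is the one-party version of the convex
roof of the total noise \cite{noise,HCD},
\begin{equation}\label{nu}
\nu_A(\varrho)=\inf_\mu\int d\mu(\psi)\,v_\psi ,\qquad
v_\psi=\frac1n\sum_{i=1}^n\left(\langle a_i^\dagger a_i\rangle_\psi
-|\langle a_i\rangle_\psi|^2\right),
\end{equation}
where $\mu$ runs over the decompositions of $\varrho$ into pure states of
$AB$. It counts the photons per mode that displacements cannot account for.
One has $0\le\nu_A\le N_A$, and $\nu_A=0$ on $\cp$.

Heterodyne detection of $A$ has an outcome $Z$ with density
$Q(z)=\bra z\varrho_A\ket z$, whose entropy $W(A)=-\int dz\,Q\ln Q$ is the
Wehrl entropy. We define $W(B)$ and $W(AB)$ in the same way, and set
\[
g(N)=(N+1)\ln(N+1)-N\ln N,\qquad
\phi(N)=g(N)-\ln(1+N)=N\ln(1+1/N).
\]
The function $\phi$ increases from $0$ to $1$. De Palma \cite{DP1} proved
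that an $n$-mode state with $S(A)=ng(N')$ has $W(A)\ge n+n\ln(1+N')$.
Thermal states maximize the entropy at given energy, so $N'\le N_A$ and
\begin{equation}\label{wehrl}
S(A)-W(A)\le n[\phi(N_A)-1]<0 .
\end{equation}

\textit{Measuring non-classicality in information theory}---The second
criterion selects the states whose correlations can be locally broadcast
\cite{PHH}.

\textit{Criterion C.} A state belongs to $\cc$ if, for some orthonormal
bases of $A$ and $B$, it equals
\begin{equation}\label{C}
\chi=\sum_{k,s}p_{ks}\,\proj{\theta_k}\otimes\proj{\eta_s}.
\end{equation}

Its violation is measured by the one-sided and two-sided discords
\cite{discord,PHH}, and by the relative entropy of quantumness \cite{Modi}:
\[
\cd_A=I(A{:}B)-\sup I(X{:}B),\qquad
\cd_{AB}=I(A{:}B)-\sup I(X{:}Y),\qquad
R_\cc=\inf_{\chi\in\cc}S(\varrho\|\chi).
\]
Here $X$ and $Y$ are the outcomes of arbitrary measurements on $A$ and $B$.
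These quantities are ordered,
\begin{equation}\label{order}
\cd_A\le\cd_{AB}\le R_\cc .
\end{equation}
The first inequality is data processing. For the second, measure in the
bases of $\chi$. The Shannon entropies of the outcomes then obey
$S(\varrho\|\chi)\ge H(XY)-S(AB)$, $H(X)\ge S(A)$ and $H(Y)\ge S(B)$.

The closest precedent for our results is the bound $\cd_A\le1$ for
separable two-mode Gaussian states, due to Adesso and Datta and to Giorda
and Paris \cite{Gauss}. It rests on closed formulas in the covariance
matrix. Later work on the optimality of those formulas \cite{opt} also
concerns Gaussian states.

\textit{Amplitude correlated states}---We begin with the examples that will
turn out to be extremal. Fix $0\le\nu\le N$, and let $\alpha\in\mathbb C^n$
have independent circular Gaussian components with
$\EE|\alpha_i|^2=N-\nu$. Suppose that a thermal state with $\nu$ photons
per mode is displaced by $\alpha$. Holevo \cite{Hol} proved that every
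measurement on it satisfies
\begin{equation}\label{acc}
I(X{:}\alpha)\le n\ln\frac{1+N}{1+\nu}.
\end{equation}
(The case $\nu=0$ follows from $\nu>0$ by lower semicontinuity of the
mutual information.)

Let $\ket{\psi_\alpha}$ consist of $n$ two-mode squeezed vacua on $AB_1$,
with $\nu$ photons per mode, displaced by $\alpha$ on $A$. Partition
$\mathbb C^n$ into finitely many cells, and let the integer $x$ label the
cell containing $\alpha$. We give both $B_1$ and $x$ to the second party:
\[
\omega=\EE\,\proj{\psi_\alpha}\otimes\proj x .
\]
This state has $N_A=N$ and $\nu_A\le\nu$. Its marginal on $A$ is thermal,
and its marginal on $B_1$ is thermal and independent of $x$. Hence
$I(A{:}B)=ng(N)+ng(\nu)-S(AB_1|x)$.

The last term vanishes for fine partitions. Put
$\delta=\EE|\alpha-\EE(\alpha|x)|^2$. Undoing the mean displacement in each
cell, and then the squeezing, leaves on average $(1+2\nu)\delta$ photons in
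$2n$ modes. Therefore $S(AB_1|x)\le2n\,g((1+2\nu)\delta/2n)$. On the other
hand, every measurement on $A$ obeys
\[
I(X{:}B)\le I(X{:}\alpha)+I(X{:}B_1|\alpha)
\le n\ln\frac{1+N}{1+\nu}+ng(\nu).
\]
Subtracting, we find as $\delta\to0$
\begin{equation}\label{low1}
\cd_A(\omega)\ge n[\phi(N)+\ln(1+\nu)]-o(1).
\end{equation}
A single mode suffices for $B$. Indeed, $\cd_A$, $N_A$ and $\nu_A$ are
unchanged if the eigenvectors of $\omega_B$, ordered by photon number, are
mapped to successive Fock states of one mode. The energy stays finite,
because the eigenvalues decay faster than any power of their index.

For $\nu=0$ the example can be made P-classical. Discard $B_1$, which is in
the vacuum, and store $x$ in a coherent state of amplitude $Lx$. This is a
channel on $B$, so it does not increase $I(X{:}B)$. As $L\to\infty$ the
label can be recovered with vanishing error, so $I(A{:}B)$ returns to its
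former value by data processing and lower semicontinuity. Thus
Eq.~(\ref{low1}) with $\nu=0$ holds within $\cp$.

The same construction can be run in both directions at once. Take
independent Gaussian amplitudes $\alpha\in\mathbb C^n$ and
$\beta\in\mathbb C^m$, with variance $N$ per mode and cell labels $x$ and
$y$. For fixed unit vectors $e$ and $e'$, consider
\[
\sigma_L=\EE\,\proj{\alpha+Ly\,e}\otimes\proj{\beta+Lx\,e'}\in\cp .
\]
Local channels produce $\sigma_L$ from an ideal state in which $A$ holds
$(\ket\alpha,y)$ and $B$ holds $(\ket\beta,x)$. As $L\to\infty$, local
channels also recover the ideal state: each party reads the label by a
binned quadrature measurement, whose outcome is almost certain given the
label, and undoes the displacement. The ideal state has
$I(A{:}B)=Mg(N)-o(1)$ for fine partitions. Its labels are independent, and
any local outcomes $X,Y$ are independent given $(x,y)$. The chain rule and
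Eq.~(\ref{acc}) then give
\[
I(X{:}Y)\le I(Xy{:}Yx)=I(X{:}x|y)+I(Y{:}y|x)\le M\ln(1+N).
\]
We let $L\to\infty$, then refine the partitions, and finally let
$N\to\infty$. The result is
\begin{equation}\label{low2}
\sup_\cp\cd_{AB}\ge M .
\end{equation}

\textit{P-classical states have less than one nat of discord per
mode}---No state does better than these examples.

\textit{Theorem 1. For all $n,m\ge1$ and $0\le\nu\le N$,}
\begin{equation}\label{trade}
\sup\{\cd_A(\varrho):\ N_A\le N,\ \nu_A\le\nu\}
=n\left[N\ln\left(1+\frac1N\right)+\ln(1+\nu)\right].
\end{equation}
\textit{For $\nu=0$ the supremum is unchanged when restricted to $\cp$.
Moreover, every P-classical state has
$\cd_{AB}\le n\phi(N_A)+m\phi(N_B)$, and $\sup_\cp\cd_{AB}=M$.}

Only the upper bounds remain to be proved. Heterodyne detection of $A$ is a
channel $\Phi$ that maps $\varrho$ to the family
$\varrho(z)=\bra z\varrho\ket z$ of operators on $B$. As in
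Ref.~\cite{DP2}, the entropy of this family is
\[
S(ZB)=-\int dz\,\Tr\varrho(z)\ln\varrho(z),
\]
which lies between $0$ and $W(A)+S(B)$. Since
$I(Z{:}B)=W(A)+S(B)-S(ZB)$, we have
\begin{equation}\label{split}
\cd_A\le I(A{:}B)-I(Z{:}B)=[S(A)-W(A)]+[S(ZB)-S(AB)].
\end{equation}
Equation (\ref{wehrl}) controls the first bracket. For the second, take any
decomposition $\varrho=\int d\mu(\psi)\proj\psi$. Monotonicity of the
relative entropy gives, as in the proof of the Holevo bound,
\[
S(AB)=\int d\mu\,S(\psi\|\varrho)\ge\int d\mu\,S(\Phi\psi\|\Phi\varrho)
=S(ZB)_\varrho-\int d\mu\,S(ZB)_\psi .
\]
For a pure state each $\psi(z)$ has rank at most one, so
$S(ZB)_\psi=W(A)_\psi$. The corresponding density $Q$ has total variance
$n(1+v_\psi)$, and therefore entropy at most $n+n\ln(1+v_\psi)$. Jensen's
inequality and the infimum over $\mu$ yield
\begin{equation}\label{roof}
S(ZB)-S(AB)\le n+n\ln(1+\nu_A).
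\end{equation}
Equations (\ref{wehrl}), (\ref{split}) and (\ref{roof}) prove
Eq.~(\ref{trade}).

If both parties use heterodyne detection, we obtain instead
\begin{equation}\label{split2}
\cd_{AB}\le[S(A)-W(A)]+[S(B)-W(B)]+[W(AB)-S(AB)].
\end{equation}
On $\cp$ the last bracket is at most $M$, by Eq.~(\ref{roof}) with all $M$
modes measured. Together with Eqs.~(\ref{wehrl}) and (\ref{low2}), this
completes the proof.

\textit{P-classical states lie within a bounded distance of CC
states}---Theorem 1 does not bound $R_\cc$, because heterodyne detection is
not a measurement in an orthonormal basis. The Fock basis is no substitute,
since the photon-number entropy of $\ket\alpha$ diverges with $|\alpha|$.
We need a basis that imitates heterodyne detection on the whole
phase-space.

\textit{Theorem 2. The Hilbert space of $n$ modes has an orthonormal basis
$\{\theta_\lambda\}$ such that, for every $\alpha\in\mathbb C^n$, the
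distribution $|\langle\theta_\lambda|\alpha\rangle|^2$ has Shannon entropy
at most $h_n=n+2\ln(n+1)+8$. Consequently,}
\begin{equation}\label{dist}
M\le\sup_{\sigma\in\cp}R_\cc(\sigma)\le M+2\ln[(n+1)(m+1)]+16 .
\end{equation}

Let us first deduce Eq.~(\ref{dist}). The lower bound follows from
Eqs.~(\ref{order}) and (\ref{low2}). For the upper bound, let $\Delta$ be
the dephasing in the product of the two bases, so that
$\Delta\sigma\in\cc$. For a product coherent state $\gamma$, the quantity
$S(\gamma\|\Delta\gamma)$ is the sum of two Shannon entropies. Joint
convexity then gives $S(\sigma\|\Delta\sigma)\le h_n+h_m$ on all of $\cp$.
Taking $m=n$ also shows that no basis achieves a bound below $n$.

We construct the basis in three steps, with
\[
\epsilon=\frac1{4\sqrt n},\qquad w=\frac1{256\,n(n+1)},\qquad
4\sqrt{w(n+1)}=\epsilon .
\]

\textit{(i) Sampling the phase-space.} We use the theorem of Kyng, Luh and
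Song \cite{KLS}, which refines that of Marcus, Spielman and Srivastava
\cite{MSS}. Given finitely many vectors $u_j$ and independent, finitely
supported real random variables $\xi_j$, it provides an outcome for which
\begin{equation}\label{kls}
\Big\|\sum_j(\xi_j-\EE\xi_j)\,u_ju_j^\dagger\Big\|
\le4\,\Big\|\sum_j{\rm Var}(\xi_j)\,(u_ju_j^\dagger)^2\Big\|^{1/2}.
\end{equation}
Results of this kind were used to sample continuous frames in
Refs.~\cite{frames}. We sample coherent states together with displaced
one-photon states, in order to control commutators as well. In the direct
sum of $n+1$ copies of the Hilbert space, put
\[
u_z=D(z)\ket0\oplus D(z)a_1^\dagger\ket0\oplus\dots\oplus
D(z)a_n^\dagger\ket0 .
\]
Then $\|u_z\|^2=n+1$. The identity $\int dz\,D(z)OD(z)^\dagger=(\Tr O)\iid$
gives $\int dz\,u_zu_z^\dagger=\iid$. We claim that there is a multiset
$\Lambda\subset\mathbb C^n$, with a uniformly bounded number of points in
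each unit ball, such that
\begin{equation}\label{G}
G=w\sum_{\lambda\in\Lambda}u_\lambda u_\lambda^\dagger
\quad\hbox{satisfies}\quad\|G-\iid\|\le\epsilon .
\end{equation}

For each integer $k\ge1$, approximate
$F_k=\int_{|z|\le k}dz\,u_zu_z^\dagger$ within $1/k$ in norm by a finite
Riemann sum with weights $t_j\le w$. Let $\xi_j\in\{0,w\}$ have mean $t_j$,
so that ${\rm Var}(\xi_j)\le wt_j$. Equation (\ref{kls}) supplies a finite
set $\Lambda_k$ with
\[
\Big\|w\sum_{\lambda\in\Lambda_k}u_\lambda u_\lambda^\dagger-F_k\Big\|
\le\epsilon\sqrt{1+1/k}+1/k .
\]
The expectation value in $\ket\alpha\oplus0\oplus\dots\oplus0$ bounds
$\sum_{\lambda\in\Lambda_k}e^{-|\lambda-\alpha|^2}$ uniformly in $k$ and
$\alpha$. The number of points per unit ball is thus uniformly bounded, and
a subsequence of the counting measures converges vaguely to that of a
multiset $\Lambda$. If $f$ has bounded photon number, $|u_z^\dagger f|^2$ is
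continuous with Gaussian decay, so its sums converge along the subsequence.
Such vectors are dense and $F_k\to\iid$ strongly, which proves
Eq.~(\ref{G}).

\textit{(ii) An isometry that localizes coherent states.} The first column
of $G$ has the blocks
\[
T:=G_{00}=w\sum_\lambda\proj\lambda ,\qquad
G_{i0}=w\sum_\lambda(a_i^\dagger-\bar\lambda_i)\proj\lambda
=[a_i^\dagger,T].
\]
The last identity holds for finite partial sums. These converge strongly
and $a_i^\dagger$ is closed, so $T$ preserves the vectors of finite energy
and the identity holds on them. For an $n$-tuple of operators write
$\|(O_i)\|_c=\|\sum_iO_i^\dagger O_i\|^{1/2}$. By Eq.~(\ref{G}), the
operator $K=\iid-T$ obeys $\|K\|\le\epsilon$ and
$\|([a_i^\dagger,K])\|_c\le\epsilon$. The Leibniz rule gives
$\|([a_i^\dagger,K^l])\|_c\le l\epsilon^l$. Summing the binomial series of
$T^{-1/2}=(\iid-K)^{-1/2}$, we find that $T^{-1/2}$ also preserves finite
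energy, and that
\begin{equation}\label{comm}
\|(T^{1/2}[a_i^\dagger,T^{-1/2}])\|_c
\le\frac\epsilon2\,\frac{(1+\epsilon)^{1/2}}{(1-\epsilon)^{3/2}}
\le\epsilon ,
\end{equation}
where we used $\epsilon\le1/4$.

The map $(V\psi)_\lambda=\sqrt w\,\bra\lambda T^{-1/2}\ket\psi$ is an
isometry into $\ell^2(\Lambda)$. With $b_i=a_i-\alpha_i$ one has
$\bra\lambda b_i^\dagger=(\bar\lambda_i-\bar\alpha_i)\bra\lambda$. For a
unit vector $\psi$ of finite energy, Eq.~(\ref{comm}) therefore gives
\begin{equation}\label{moment}
\sum_\lambda|\lambda-\alpha|^2|(V\psi)_\lambda|^2
=\sum_i\|T^{1/2}b_i^\dagger T^{-1/2}\psi\|^2
\le\Big[\Big(\sum_i\|b_i^\dagger\psi\|^2\Big)^{1/2}+\epsilon\Big]^2 .
\end{equation}
For $\psi=\ket\alpha$ the right-hand side is
$(\sqrt n+\epsilon)^2\le n+9/16$. Introduce the probability distribution
$q^\alpha_\lambda=e^{-|\lambda-\alpha|^2}/\zeta_\alpha$ on $\Lambda$. Its
normalization is
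$\zeta_\alpha=\bra\alpha T\ket\alpha/w\le320\,n(n+1)$. Hence
\begin{equation}\label{cross}
\sum_\lambda|(V\ket\alpha)_\lambda|^2\ln\frac2{q^\alpha_\lambda}
\le n+\frac9{16}+\ln[640\,n(n+1)]<h_n-\frac12 .
\end{equation}

\textit{(iii) From the isometry to a basis.} We now make $V$ surjective by
a ``Hilbert hotel'' shift, performed along Fock states that have very
small overlap with every coherent state. Fix the probability distribution
$r_\lambda\propto(1+|\lambda|)^{-2n-1}$ on $\Lambda$, and define
$\|y\|_r^2=\sum_\lambda|y_\lambda|^2\ln(2/r_\lambda)$. Let $\psi$ be a unit
vector with mean photon number $E$. Equation (\ref{moment}) at $\alpha=0$
and Jensen's inequality show that
\begin{equation}\label{logE}
\|V\psi\|_r^2\le C\ln(2+E),
\end{equation}
with $C$ independent of $\psi$.

Let $\{e_\lambda\}$ be the standard basis of $\ell^2(\Lambda)$. The vectors
$e_\lambda-VV^\dagger e_\lambda$ span a dense subspace of
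$({\rm ran}\,V)^\perp$. They have finite $r$-norm, because
$V^\dagger e_\lambda=\sqrt w\,T^{-1/2}\ket\lambda$ has finite energy. The
Gram--Schmidt procedure thus gives an orthonormal basis $y_1,y_2,\dots$ of
$({\rm ran}\,V)^\perp$ with $\|y_s\|_r<\infty$. (It may be finite or
empty.) For each $s$ we choose Fock states $f_{s,1},f_{s,2},\dots$ of the
form $\ket{k,0,\dots,0}$, never using one twice, and define
\[
Uf_{s,1}=y_s,\qquad Uf_{s,j+1}=Vf_{s,j},\qquad
U=V\ \hbox{on all other Fock states}.
\]
This maps the Fock basis bijectively onto an orthonormal basis of
$\ell^2(\Lambda)$, so $U$ is unitary.

To specify the choice, note that Stirling's bound gives, for one mode and
$k\ge1$,
\begin{equation}\label{stirling}
\sup_\alpha|\langle k|\alpha\rangle|^2=e^{-k}k^k/k!\le(2\pi k)^{-1/2}.
\end{equation}
Fix $\delta>0$ and choose the $f_{s,j}$ in order of increasing $s+j$. The
vector $Uf_{s,j}$ is already fixed when $f_{s,j}$ is chosen. By
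Eqs.~(\ref{logE}) and (\ref{stirling}), a large enough $k$ ensures
\[
\sup_\alpha|\langle f_{s,j}|\alpha\rangle|\,
\big(\|Uf_{s,j}\|_r+\|Vf_{s,j}\|_r\big)\le2^{-s-j}\delta .
\]
Summing over $s$ and $j$ gives $\|(U-V)\ket\alpha\|_r\le\delta$ for every
$\alpha$.

Finally, put $\theta_\lambda=U^\dagger e_\lambda$. The entropy $H$ of
$|\langle\theta_\lambda|\alpha\rangle|^2$ is at most its cross entropy with
$(q^\alpha+r)/2$. The triangle inequality and Eq.~(\ref{cross}) give
\[
\sqrt H\le\Big[\sum_\lambda|(U\ket\alpha)_\lambda|^2
\ln\frac2{q^\alpha_\lambda+r_\lambda}\Big]^{1/2}
\le\sqrt{h_n-1/2}+\delta .
\]
For small $\delta$ this is at most $\sqrt{h_n}$, which proves Theorem 2.

\textit{Phase-space non-classicality bounds the quantum correlations of
every state}---We next compare the two distances outside $\cp$.

\textit{Theorem 3. There is a universal constant $c$ such that every state
satisfies}
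\begin{equation}\label{all}
\cd_A\le R_\cp+n\ln4,\qquad \cd_{AB}\le R_\cp+M\ln4,\qquad
R_\cc\le R_\cp+cM .
\end{equation}
\textit{In addition,}
\begin{equation}\label{sandwich}
W(AB)-S(AB)-M\ln4\le R_\cp\le W(AB)-S(AB).
\end{equation}

The upper bound in Eq.~(\ref{sandwich}) is essentially due to Ferrari,
Lami, Theurer and Plenio \cite{FLTP}, who prove it for the measured
relative entropy and its regularization. Their accompanying lower bound,
$-\ln\sup Q-S$, can miss $R_\cp$ by an arbitrary amount, as it does for the
equal superposition of the vacuum and a high Fock state. The lower bound in
Eq.~(\ref{sandwich}) is uniformly accurate.

For the proof, let $J$ be the isometry
$\psi\mapsto(z\mapsto\langle z|\psi\rangle)$ from
${\cal H}_A\otimes{\cal H}_B$ into $L^2(\mathbb C^n;{\cal H}_B)$. Given
$\sigma$ as in Eq.~(\ref{P}), define
\[
F(z)=2^{-n}\int dP(\alpha,\beta)\,e^{-|z-\alpha|^2/2}\proj\beta ,
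\qquad\int dz\,\Tr F(z)=1 .
\]
The function $|\langle z|\alpha\rangle|=e^{-|z-\alpha|^2/2}$ has integral
$2^n$. For any $u\in L^2(\mathbb C^n;{\cal H}_B)$, the Cauchy--Schwarz
inequality therefore gives
\[
|\bra uJ\ket{\alpha,\beta}|^2\le
2^n\int dz\,e^{-|z-\alpha|^2/2}|\langle u(z)|\beta\rangle|^2 .
\]
Averaging over $P$ yields $J\sigma J^\dagger\le4^nF$, where $F$ acts by
multiplication. We add $t\iid$ to both sides, use the operator monotonicity
of the logarithm, take the expectation in $J\varrho J^\dagger$, and let
$t\downarrow0$ by monotone convergence. This gives
\[
\Tr\varrho\ln\sigma\le n\ln4+\int dz\,\Tr\varrho(z)\ln F(z)
\le n\ln4-S(ZB),
\]
where the last step is positivity of the relative entropy. Hence
\begin{equation}\label{reverse}
S(ZB)-S(AB)\le R_\cp+n\ln4 .
\end{equation}
With all $M$ modes measured, this is the lower bound in
Eq.~(\ref{sandwich}). The two discord bounds now follow from
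Eqs.~(\ref{wehrl}), (\ref{split}) and (\ref{split2}). For the upper bound
in Eq.~(\ref{sandwich}), again with all modes measured, choose
$\sigma=\int dz\,Q(z)\proj z=J^\dagger QJ$. Operator concavity gives
$\ln(\sigma+t)\ge J^\dagger\ln(Q+t)J$, and so
$-\Tr\varrho\ln\sigma\le W(AB)$.

It remains to bound $R_\cc$. Daubechies, Jaffard and Journ\'e \cite{DJJ}
constructed an orthonormal (Wilson) basis $\{\varphi_k\}$ of one mode from
a single wave function that decays exponentially in position and in
momentum. Each $\varphi_k$ combines at most two phase-space lattice
translates of this function, with bounded coefficients, and each lattice
point is used a bounded number of times. The overlap of a translate with
$\ket\alpha$ decays exponentially with their separation. Thus
$\kappa=\sup_\alpha\sum_k|\langle\varphi_k|\alpha\rangle|$ is finite.

In the $M$-fold product basis, the coefficients $\gamma_{\bf k}$ of a
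coherent state $\ket\gamma$ obey
$\sum_{\bf k}|\gamma_{\bf k}|\le\kappa^M$. By Cauchy--Schwarz,
\[
\proj\gamma\le\Big(\sum_{\bf l}|\gamma_{\bf l}|\Big)
\sum_{\bf k}|\gamma_{\bf k}|\,\proj{\varphi_{\bf k}}
\le\kappa^{2M}\chi_\gamma ,
\]
where $\chi_\gamma$ is a state diagonal in this fixed basis. Averaging
shows that every $\sigma\in\cp$ obeys $\sigma\le\kappa^{2M}\chi$ for some
$\chi\in\cc$. Operator monotonicity then gives
$S(\varrho\|\chi)\le S(\varrho\|\sigma)+2M\ln\kappa$, which proves the
theorem with $c=2\ln\kappa$.

\textit{Generic CC states are arbitrarily far from P-classical
states}---The roles of the two criteria cannot be exchanged. The case $t=0$
of the next statement contains the nowhere-density result of
Ref.~\cite{FP}.

\textit{Theorem 4. For every finite $t$, the CC states with $R_\cp\le t$
are nowhere dense in $\cc$ in the trace norm.}

Let $p_k(\varrho)$ be the probability of finding $k\ge1$ photons in the
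first mode. By Eq.~(\ref{stirling}), it is at most $(2\pi k)^{-1/2}$ on
$\cp$. Data processing under the corresponding two-outcome test gives
\[
R_\cp(\varrho)\ge\tfrac12\,p_k(\varrho)\ln(2\pi k)-\ln2 .
\]
The states for which the right-hand side exceeds $t$ for some $k$ form an
open set, and it suffices to show that this set is dense in $\cc$. By
truncation and orthonormalization, any CC state is approximated by a finite
sum (\ref{C}) whose vectors have bounded photon number. Mix this sum, with
an arbitrarily small fixed weight, with
$\proj{k,0,\dots,0}\otimes\proj{\eta_1}$. For large $k$ the new vector of
$A$ is orthogonal to those already present, so the mixture is CC. For large
$k$ it also lies in the open set, as required.

Unbounded distance does not require non-classical marginals. Consider the
number correlated states $\sum_kp_k\proj k\otimes\proj k$ of
Ref.~\cite{FP}. They have $S(AB)=S(A)\le W(A)$, and conditioning on $k$
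gives $W(AB)\ge W(A)+\sum_kp_kW(\ket k)$. Equations (\ref{stirling}) and
(\ref{sandwich}) imply
\[
R_\cp\ge\tfrac12\sum_{k\ge1}p_k\ln(2\pi k)-2\ln4 .
\]
For thermal $p_k$ of mean $N$, both marginals are P-classical, while this
bound grows as $\frac12\ln N$.

\textit{Discussion}---Every separable Gaussian state is P-classical up to
local Gaussian unitaries \cite{WW}. Theorem 1 therefore contains the bound
of Refs.~\cite{Gauss}, and shows that it stems from P-classicality and does
not need Gaussianity. It also fixes the phase-space cost of going beyond
one nat per mode, since Eq.~(\ref{trade}) requires
$\nu_A\ge\exp[\cd_A/n-\phi(N_A)]-1$. If $B$ is a classical register, the
proof shows that heterodyne detection comes within $n\phi(N_A)$ of the
Holevo information of every finite constellation of P-classical signals.

Positivity of the Wigner function gives no such limit. A two-mode squeezed
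vacuum with $N$ photons per mode has $\cd_A=g(N)\ge\ln(1+N)$. It also has
$R_\cp\le W(AB)=2+\ln(1+N)$, so the coefficient of $R_\cp$ in
Eq.~(\ref{all}) cannot be lowered.

The suprema in Theorem 1 and the leading term in Theorem 2 are exact. We
have not determined the optimal remainder in Eq.~(\ref{dist}), and the
basis behind it is not explicit. Nor have we determined the best additive
constants in Theorem 3. For the two discords they lie between $1$ and
$\ln4$ per measured mode.

\textit{Conclusions}---The two sets of classical states barely intersect,
yet their distances from each other are very different. A P-classical state
can hold up to one nat of discord per measured mode and no more, and its
distance from the CC states obeys the same limit for many modes. A CC state
can be arbitrarily far from every P-classical state. Once a constant per
mode is allowed for, information-theoretical non-classicality always
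requires phase-space non-classicality, while the converse fails.

\end{document}
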